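\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Short Ridge Paths in Tropical Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tropicalization of an irreducible variety is known to be connected in codimension one. We bound the distance between its facets. If the variety has dimension $d$, codimension $c$ and degree $\delta$, then any two facets of its Chow complex are joined by a ridge path of total weight at most $\min(d,c+1)\,c\,\delta^2$. This value is attained for all $d$, $c$ and $\delta$. The largest unweighted diameter has order $c\,\delta^2$ when $d$ or $c$ is bounded, and it is asymptotic to $\delta^2/2$ for hypersurfaces. With constant coefficients it is subquadratic in $\delta$.
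\end{abstract}
\maketitle

\section{Introduction}

Any two facets of the tropicalization $\TT(X)$ of an irreducible variety $X$ are joined by a \emph{ridge path}, a sequence of facets in which consecutive members share a face of codimension one. This theorem of Bogart, Jensen, Speyer, Sturmfels and Thomas \cite[Theorems 1.2 and 3.1]{BJSST} is the reason why $\TT(X)$ can be computed by walking from facet to facet. In this paper we ask how long the walk has to be.

Subdividing $\TT(X)$ can make paths arbitrarily long, so a polyhedral structure must be chosen. For a hypersurface there is a standard one. Its facets are dual to the edges of the subdivided Newton polytope, and its ridges are dual to the polygons. Each ridge has a natural \emph{weight}, the normalized area of its polygon. For instance, a general surface of degree $\delta$ in $(\cc^*)^3$ has six facets, one for each edge of a tetrahedron. Passing from an edge to the opposite edge takes two steps of weight $\delta^2$ each.

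In higher codimension the Chow form takes the place of the defining equation \cite{KSZ,Fink}. It gives $\TT(X)$ a canonical structure, which we call the \emph{Chow complex}, and it gives every ridge a positive integer weight. For a linear space this is the structure induced by the matroid polytope and its subdivision. The \emph{length} of a ridge path is its number of steps, and its \emph{weight} is the sum of the weights of the ridges crossed. Thus length is at most weight. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X\subset (K^*)^n$ be irreducible of dimension $d\ge1$ and codimension $c\ge1$, and let $\delta$ be the degree of its closure in $\pp^n$. Any two facets of the Chow complex of $X$ are joined by a ridge path of weight at most
$$\min(d,\,c+1)\cdot c\cdot\delta^2 .$$
For all $d,c,\delta\ge1$ there is a variety over $\cc$ with two facets that are joined by no path of smaller weight.
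\end{theorem}

The exponent of $\delta$ does not depend on the dimension. By comparison, a hypersurface can have on the order of $\delta^{d+1}$ facets, and a linear space can have $\binom{n+1}{d}$.

The quadratic growth persists when the weights are ignored. The \emph{diameter} of a complex is the largest length of a shortest ridge path between two facets. Let $D(d,c,\delta)$ be the largest diameter of a Chow complex as in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:unweighted}
For all $d,c,\delta\ge 1$ we have
$$\max\Bigl\{\tfrac12(c-1)\delta^2,\ \tbinom{\delta-1}{2}\Bigr\}\;<\;D(d,c,\delta)\;\le\;\min(d,c+1)\,c\,\delta^2 .$$
For hypersurfaces, $D(d,1,\delta)=\tfrac12\delta^2+O(d\delta)$.
\end{theorem}

These lower bounds use a nontrivial valuation, and this cannot be avoided. For the fans of \cite[Theorem 3.1]{BJSST} we obtain a smaller exponent.

\begin{theorem}\label{thm:fans}
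If $X$ has constant coefficients, then its Chow complex has diameter at most $C_d\,c^2\,\delta^{\,2-\frac1{d+1}}$, where $C_d$ depends only on $d$.
\end{theorem}

The connectivity theorem has been strengthened several times. Cartwright and Payne \cite{CP} proved it in every characteristic. Maclagan and Yu \cite{MY} showed that connectivity survives the removal of $d-\ell-1$ closed facets, where $\ell$ is the dimension of the lineality space. Their result was extended to positive characteristic in \cite{GHM} and to uniquely balanced complexes by Lee \cite{Lee}. These papers do not bound the length of a path, and we know of no earlier general bound other than a count of all faces. For curves, such a count is already quadratic in the degree \cite{Yu}. The theorem of Maclagan and Yu generalizes Balinski's theorem on graphs of polytopes. In the same way, our Theorem~\ref{thm:general} generalizes the diameter bounds of Naddef \cite{Nad} and of Kleinschmidt and Onn \cite{KO}.

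Section 2 defines the Chow complex and its weights. Section 3 proves the upper bound for every structure cut out by a tropical polynomial, including the Gr\"obner complex. As in \cite{BJSST,CP}, we reduce to curves by taking transverse sections. The new point is that $\min(d,c+1)$ linear sections always suffice. Section 4 contains the extremal examples and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:unweighted}. Section 5 proves Theorem~\ref{thm:fans} and states what remains open.

The ground field $K$ is algebraically closed, of any characteristic, with a valuation $\val:K^*\to\rr$. Enlarging $K$ changes none of the objects that we study. We therefore assume that $\val$ is surjective, so that $\TT(X)=\val(X)$. We say that $X$ has \emph{constant coefficients} if it is defined over an algebraically closed subfield on which $\val$ is trivial.

\section{Chow Complexes and Ridge Weights}

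Throughout, $X\subset(K^*)^n$ is closed and irreducible, of dimension $d\ge1$ and codimension $c$, and its closure $\overline X\subset\pp^n$ has degree $\delta$. We use four standard facts.
\begin{enumerate}
\item[(T1)] $\TT(X)$ is the support of a pure $d$-dimensional rational polyhedral complex. It is balanced with respect to positive integer multiplicities $m_\sigma$ on its facets \cite[Theorem 3.3.5]{MS}.
\item[(T2)] For each $w\in\TT(X)$, the points of valuation $w$ are Zariski dense in $X$ \cite{Pay}.
\item[(T3)] The tropicalization of an irreducible curve is connected \cite{EKL,CP}.
\item[(T4)] The stable intersection of $\TT(Y)$ and $\TT(Z)$ equals $\TT(Y\cap tZ)$, with multiplicities, for general $t$ of valuation $0$ \cite[Theorem 3.6.1]{MS}, \cite{OP}.
\end{enumerate}

A \emph{tropical polynomial of degree at most $e$} is a function
$$\varphi(w)=\min_a\,\bigl(\gamma_a+\langle a,w\rangle\bigr)$$
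on $\rr^n$, where $a$ runs over some vectors in $\nn^n$ with coordinate sum at most $e$. The exponents attaining the minimum at $w$ are \emph{active} at $w$. The sets on which the active exponents are constant are the relatively open cells of a polyhedral subdivision of $\rr^n$. We call $\varphi$ \emph{adapted} to $X$ if $\TT(X)$ is the support of a subcomplex. This subcomplex is denoted by $\Sigma=\Sigma(X,\varphi)$.

For a cell $\sigma$, let $N_\sigma$ be the lattice of integer vectors parallel to $\sigma$. Let $\tau$ be a ridge of $\Sigma$, and let $a$ be active on $\tau$. For each facet $\sigma\supset\tau$, choose an exponent $a_\sigma$ active on $\sigma$ and a vector $v_\sigma\in N_\sigma$ that generates $N_\sigma/N_\tau$ and points into $\sigma$. The \emph{weight} of $\tau$ is
\begin{equation}\label{eq:mu}
\mu(\tau)\;=\;\sum_{\sigma\supset\tau}m_\sigma\,\langle a-a_\sigma,\,v_\sigma\rangle .
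\end{equation}
By balancing, this does not depend on the choices. It is the multiplicity of $\tau$ in the divisor of $\varphi$ on $\TT(X)$ \cite{AR}. That divisor is the stable intersection of $\TT(X)$ with the tropical hypersurface of $\varphi$ \cite{Katz}. Each summand in (\ref{eq:mu}) is a nonnegative integer, and it is positive if $a$ is not active on $\sigma$. Since $a$ can be chosen in this way for any given $\sigma$, we have $\mu(\tau)\ge1$.

Suppose now that $c\ge1$. The \emph{Chow form} $R_X(U)$ is a polynomial in the entries of a $c\times(n+1)$ matrix $U$, of degree $\delta$ in the maximal minors. It vanishes at a matrix of rank $c$ exactly when the $(c-1)$-plane spanned by the rows meets $\overline X$. Write $R_X=\sum_aR_a$, where $R_a\neq0$ has degree $a_j$ in column $j$ for $j=0,\ldots,n$. Then $0\le a_j\le\delta$ and $\sum_ja_j=c\delta$. Let $\val(R_a)$ be the least valuation of a coefficient of $R_a$. With the convention $w_0=0$, the \emph{Chow function}
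$$\varphi_X(w)=\min_a\,\bigl(\val(R_a)+\langle a,w\rangle\bigr)$$
is a tropical polynomial of degree at most $c\delta$. The next lemma is essentially known; see \cite{KSZ,Fink}.

\begin{lemma}\label{lem:chow}
The Chow function is adapted to $X$.
\end{lemma}

\begin{proof}
Fix a splitting $\gamma\mapsto t^\gamma$ of the valuation. Let $X_w$ be the reduction of $t^{-w}\overline X$ to projective space over the residue field. It has dimension $d$, and it meets the torus if and only if $w\in\TT(X)$. The Chow form of $t^{-w}\overline X$ is $\sum_at^{\langle a,w\rangle}R_a$, and Chow forms commute with reduction. Hence the $(c-1)$-planes meeting $X_w$ are the zeros of
$${\rm in}_w(R_X)=\sum_{a\text{ active at }w}\overline{t^{-\val(R_a)}R_a}.$$
A point lies in $X_w$ if and only if every $(c-1)$-plane through it meets $X_w$. So $X_w$ is determined by ${\rm in}_w(R_X)$, which depends only on the set of active exponents. The closed set $\TT(X)$ is therefore a union of cells.
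\end{proof}

The \emph{Chow complex} of $X$ is $\Sigma(X,\varphi_X)$. If $X$ has constant coefficients, then it is a fan.

We return to an arbitrary adapted $\varphi$ of degree at most $e$. A \emph{slice} is the tropicalization $\Lambda$ of an affine subspace of $K^n$ that has codimension $d-1$ and meets the torus. A slice is \emph{transverse} if it misses all cells of $\Sigma$ of dimension at most $d-2$, and meets the ridges only transversally, at interior points of its own maximal cells. A generic translate of any slice is a transverse slice. If a ridge $\tau$ meets a maximal cell $\lambda$ of a transverse slice at $w$, we call $w$ a \emph{crossing}. We then put $\mu_w=\mu(\tau)$ and $\iota_w=[\zz^n:N_\tau+N_\lambda]\ge1$.

\begin{lemma}\label{lem:slice}
{\rm (a)} The crossings of a transverse slice satisfy $\sum_w\mu_w\iota_w\le\delta e$.

{\rm (b)} Let $\Lambda_1,\ldots,\Lambda_s$ be transverse slices. Suppose that a connected subset of $\TT(X)\cap(\Lambda_1\cup\cdots\cup\Lambda_s)$ meets the interiors of the facets $F$ and $F'$. Then some ridge path from $F$ to $F'$ uses only ridges met by these slices, each at most once. Its weight is at most $s\delta e$.
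\end{lemma}

\begin{proof}
(a) Let the slice be $\TT(L)$, and choose a polynomial $g$ of degree at most $e$ that tropicalizes to $\varphi$. The sum is the total multiplicity of the stable intersection of $\TT(X)$, $\TT(V(g))$ and $\TT(L)$. By (T4) it counts the points in which $X$ meets general translates of $V(g)$ and $L$. B\'ezout's theorem bounds this number by $\delta e$.

(b) Let $S$ be the connected set. Let $S_1$ be the union of the facets that can be reached from $F$ across ridges meeting $S$, and let $S_2$ be the union of the other facets. These closed sets cover $S$. Since $S$ misses the cells of dimension at most $d-2$, it misses $S_1\cap S_2$. Thus $S\subset S_1$, and $F'$ can be reached. A shortest such path repeats no ridge, so (a) bounds its weight.
\end{proof}

\section{Slices and Connectivity}

For $A\subset\{1,\ldots,n\}$ we write $\pi_A$ for the coordinate projection, both on the torus and on $\rr^n$, and we abbreviate $\pi_A(w)$ to $w_A$. A \emph{basis} of $X$ is a set $B$ of $d$ indices whose coordinates are algebraically independent on $X$. These are the bases of a matroid. A facet is \emph{$B$-horizontal} if $|B|=d$ and $\pi_B$ is injective on it. In that case $\pi_B(\TT(X))$ has dimension $d$, so $B$ is a basis. Every facet is $B$-horizontal for some $B$.

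\begin{theorem}\label{thm:general}
Let $\varphi$ be adapted to $X$ and of degree at most $e$. Let $F$ be a $B$-horizontal facet and $F'$ a $B'$-horizontal facet of $\Sigma(X,\varphi)$, and put $k=|B\setminus B'|$. Then $F$ and $F'$ are joined by a ridge path of weight at most $\min(d,k+1)\,\delta e$.
\end{theorem}

The complement of $B'$ has $c$ elements, so $k\le c$. Taking $\varphi=\varphi_X$ and $e=c\delta$ gives the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:unweighted}.

The obstacle in the proof is that coordinate sections of $X$ can be reducible, even for general values of the coordinates. The following lemma says that the components of two complementary sections nevertheless meet each other.

\begin{lemma}[Two Fibers Lemma]\label{lem:fibers}
Let a basis of $X$ be the disjoint union of $A$ and $A'$, and let $p,q\in\TT(X)$. There are irreducible closed subvarieties $Z,Z'\subset X$ such that
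\begin{enumerate}
\item $p\in\TT(Z)$, $q\in\TT(Z')$ and $Z\cap Z'\ne\emptyset$;
\item $\pi_A$ is constant on $Z$, and $\pi_{A'}$ is constant on $Z'$;
\item if $B\supset A$ is a basis of $X$, then $B\setminus A$ is a basis of $Z$, and likewise for $A'$ and $Z'$.
\end{enumerate}
\end{lemma}

We postpone its proof and first use it to build a chain of slices. By basis exchange, any two bases can be ordered as $B=\{i_1,\ldots,i_d\}$ and $B'=\{j_1,\ldots,j_d\}$ in such a way that
$$B_t=\{j_1,\ldots,j_t,\,i_{t+1},\ldots,i_d\}$$
is a basis for $0\le t\le d$. We may also arrange that $i_t=j_t$ for $t>|B\setminus B'|$. Given $p,q\in\rr^n$ and $1\le t\le d$, define the slice
\begin{equation}\label{eq:slices}
\Lambda_t=\{\,w\;:\;w_{j_s}=q_{j_s}\text{ for }s<t,\ \ w_{i_s}=p_{i_s}\text{ for }s>t\,\}.
\end{equation}

\begin{corollary}\label{cor:chain}
Suppose that $B_0,\ldots,B_d$ are bases. Any $p,q\in\TT(X)$ lie in the same connected component of $\TT(X)\cap(\Lambda_1\cup\cdots\cup\Lambda_d)$.
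\end{corollary}

\begin{proof}
We use induction on $d$. For $d=1$ we have $\Lambda_1=\rr^n$, and the claim is (T3). For $d\ge2$, apply Lemma~\ref{lem:fibers} with $A=\{i_d\}$ and $A'=\{j_1,\ldots,j_{d-1}\}$. Let $r$ be the valuation of a point of $Z\cap Z'$. Then $Z'$ is a curve with $\TT(Z')\subset\Lambda_d$, so $\TT(Z')$ connects $r$ to $q$. Moreover $r_{A'}=q_{A'}$.

The sets $B_t\setminus\{i_d\}$ for $0\le t\le d-1$ are bases of $Z$, and $w_{i_d}=p_{i_d}$ on $\TT(Z)$. The induction hypothesis for $Z$, $p$ and $r$ therefore connects $p$ to $r$ inside $\TT(Z)\cap(\Lambda_1\cup\cdots\cup\Lambda_{d-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose interior points $p\in F$ and $q\in F'$. The slices (\ref{eq:slices}) depend only on $p_B$ and $q_{B'}$. For small $\xi\in\rr^n$ we can move $p$ inside $F$ and $q$ inside $F'$ so that $p_B$ changes by $\xi_B$ and $q_{B'}$ changes by $\xi_{B'}$. This translates every $\Lambda_t$ by $\xi$. Hence we may assume that all $\Lambda_t$ are transverse. Corollary~\ref{cor:chain} and Lemma~\ref{lem:slice} give a path of weight at most $d\delta e$.

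It remains to treat $k\le d-2$. Here we replace the last $d-k$ slices by a single one. Put $A=B\cap B'$ and $A'=B'\setminus B$. We may assume that the numbers $q_i-p_i$ for $i\in A$ are distinct and nonzero. Consider a line $\ell\subset K^A$ through two points of valuations $p_A$ and $q_A$. No cancellation occurs in its Pl\"ucker coordinates, so their valuations are $\min(p_i+q_j,\,p_j+q_i)$ for distinct $i,j\in A\cup\{0\}$. Thus $\TT(\ell)$ depends only on $p_A$ and $q_A$. Define the slice
$$\Lambda^*=\{\,w\;:\;w_A\in\TT(\ell),\ \ w_{A'}=q_{A'}\,\}.$$
The perturbation above translates $\Lambda^*$ by $\xi$ as well, so we may assume that it is transverse.

Take $Z,Z'$ from Lemma~\ref{lem:fibers}, and let $r$ be the valuation of a point of $Z\cap Z'$. Then $r_A=p_A$ and $r_{A'}=q_{A'}$. If $k=0$, then $Z$ is a point and $r=p$. Otherwise we apply Corollary~\ref{cor:chain} to $Z$ and its bases $B_t\setminus A$ for $0\le t\le k$. This connects $p$ to $r$ inside $\TT(X)\cap(\Lambda_1\cup\cdots\cup\Lambda_k)$.

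The map $\pi_A:Z'\to K^A$ is dominant and generically finite. By Bertini's theorem \cite[\S6]{Jou}, the preimage of a general line is an irreducible curve. By (T2), the pairs $(y,y')$ with $\val(y)=r$ and $\val(y')=q$ are Zariski dense in $Z'\times Z'$. We can therefore choose such a pair for which the line $\ell$ through $y_A$ and $y'_A$ is general. The tropicalization of the preimage of $\ell$ lies in $\Lambda^*$, and it connects $r$ to $q$ by (T3). Now Lemma~\ref{lem:slice} applies to the $k+1$ slices $\Lambda_1,\ldots,\Lambda_k,\Lambda^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fibers}]
The algebraic closure of $K(x_i:i\in A)$ in $K(X)$ is a finitely generated field. Choose an irreducible variety $Y$ with this function field on which the $x_i$ for $i\in A$ are regular. We obtain a dominant morphism $f:V\to Y$ from a dense open set $V\subset X$. Since $K(Y)$ is algebraically closed in $K(X)$, the generic fiber of $f$ is geometrically irreducible. After shrinking $V$, all nonempty fibers are irreducible \cite[4.5.9 and 9.7.7]{EGA}. Construct $f':V\to Y'$ from $A'$ in the same way. Shrink $V$ once more, so that $\pi_B|_V$ has finite fibers for every basis $B$.

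The variety $Y\times Y'$ is irreducible of dimension $d$, because $K$ is algebraically closed. The dominant map $\pi_{A\cup A'}|_V$ factors through $(f,f'):V\to Y\times Y'$. Hence $(f,f')$ is dominant, and its image contains a dense open set $W$. The pairs $(x,x')\in V\times V$ with $(f(x),f'(x'))\in W$ form a nonempty open set. By (T2), one of them has $\val(x)=p$ and $\val(x')=q$.

Let $Z$ and $Z'$ be the closures in $X$ of the fibers $f^{-1}(f(x))$ and $f'^{-1}(f'(x'))$. These fibers meet by the choice of $W$, which gives (1). Property (2) is clear. Finally, $\dim Z\ge d-|A|$. If $B\supset A$ is a basis, then $\pi_{B\setminus A}$ has finite fibers on $Z\cap V$. So $\dim Z=d-|A|$ and $\pi_{B\setminus A}|_Z$ is dominant. The same argument applies to $Z'$, and (3) follows.
\end{proof}

\begin{remark}
Let $I$ be the homogeneous ideal of $\overline X$, and suppose that its monomial initial ideals are generated in degrees at most $m$. The Gr\"obner complex of $I$ is cut out by a tropical polynomial of degree at most $e=\sum_{i\le m}i\dim I_i$ \cite[\S2.5]{MS}. The breadth-first traversal of \cite[Algorithm 4.11]{BJSST} therefore reaches every facet within $\min(d,c+1)\,\delta e$ rounds.

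At the other extreme, let $X=(K^*)^n$, and let $\varphi$ be the support function of a lattice polytope in $[0,m]^n$. Then $\Sigma$ is the normal fan, and Theorem~\ref{thm:general} bounds the diameter of the polytope by $mn$. This is the bound of \cite{Nad,KO}.
\end{remark}

\section{Extremal Examples}

Our first example shows that every variety in general coordinates attains the bound of Theorem~\ref{thm:main}. We write $\ee_1,\ldots,\ee_n$ for the unit vectors and put $\ee_0=-\ee_1-\cdots-\ee_n$.

\begin{example}\label{ex:generic}
Let $\overline X\subset\pp^n$ be irreducible of dimension $d$ and degree $\delta$, defined over $\cc$ with the trivial valuation. A hypersurface in a $(d+1)$-plane will do. After a general change of coordinates, $\overline X$ misses all coordinate $(c-1)$-planes. Then $R_X$ contains every exponent that equals $\delta$ in $c$ places and $0$ elsewhere. So $\varphi_X(w)$ is $\delta$ times the sum of the $c$ smallest numbers among $w_0,\ldots,w_n$.

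A point of $X$ with valuation $w$ reduces to a point of $\overline X$ whose nonzero coordinates are those where $w_i$ is smallest. Hence the minimum is attained at least $c+1$ times. It follows that $\TT(X)$ lies in the union of the cones
$$\sigma_S={\rm cone}(\ee_i:i\in S),\qquad S\subset\{0,\ldots,n\},\quad |S|=d,$$
each of which is a cell of $\varphi_X$. Balancing forces all these cones to occur with the same multiplicity. This multiplicity is the degree of $\pi_{\{1,\ldots,d\}}$ on $X$, as only one cone lies over a general point of the positive orthant. That degree is $\delta$, since $\overline X$ misses the center of the projection.

The exponents active on $\sigma_S$ are those that vanish on $S$. For a ridge $\sigma_{S'}$ with $|S'|=d-1$, formula (\ref{eq:mu}) thus gives
$$\mu(\sigma_{S'})=\delta\sum_{i\notin S'}a_i=c\,\delta^2 .$$
One step of a ridge path exchanges one element of $S$. There are two sets $S$ that differ in $\min(d,n+1-d)=\min(d,c+1)$ elements. This completes the proof of Theorem~\ref{thm:main}. \qed
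\end{example}

The next two examples are curves of large unweighted diameter.

\begin{example}\label{ex:ladder}
Take a general polynomial of degree $\delta$ in two variables whose coefficient of $x^iy^j$ has valuation $i^2-2\delta ij+Mj^2$, where $M$ is large. It defines an irreducible curve. The term $Mj^2$ cuts the Newton triangle into horizontal strips of height one. The heights are strictly convex along each row, and all slopes in row $j+1$ are smaller than all slopes in row $j$. So the strip between these rows is triangulated by joining $(0,j)$ to all of row $j+1$ and joining $(\delta-j-1,j+1)$ to all of row $j$.

Each interior lattice point $(i,j)$ is therefore joined to the boundary points $(0,j-1)$ and $(\delta-j-1,j+1)$. These two edges separate the bottom side of the triangle from the edge between $(0,\delta-1)$ and $(0,\delta)$. Different interior points give disjoint pairs of edges. A ridge path is a sequence of edges in which consecutive members lie in a common triangle. To get from the bottom to the top it must include an edge of every pair, so its length exceeds $\binom{\delta-1}{2}$. \qed
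\end{example}

\begin{example}\label{ex:zigzag}
Let $n=c+1\ge3$. We construct a rational curve close to a chain of $\delta$ lines. For $0\le i\le\delta$, put $\lambda_i=i$ if $i$ is even and $\lambda_i=\delta+i$ if $i$ is odd. Choose $P_i\in K^{n+1}$ of valuation $\lambda_i\cdot(0,1,\ldots,n)$, and let $\ell_i\subset\pp^n$ be the line through $P_{i-1}$ and $P_i$. Its \emph{type} is the pair $\alpha<\beta$ with $\{\alpha,\beta\}=\{\lambda_{i-1},\lambda_i\}$. The $\alpha$ of any line is smaller than the $\beta$ of any line. The Pl\"ucker coordinate of $\ell_i$ with indices $a<b$ has valuation $\beta a+\alpha b$. Therefore
\begin{equation}\label{eq:line}
\varphi_{\ell_i}(w)=\sum_jw_j-\max_{a<b}\,\bigl[(w_a-\beta a)+(w_b-\alpha b)\bigr].
\end{equation}

\emph{The curve.} The map $z\mapsto\sum_is^{i^2}z^iP_i$ parametrizes a curve $X_s$ of degree at most $\delta$ over $K(s)$. The substitution $z=s^{1-2i}z'$ shows that its limit at $s=0$ contains $\ell_i$. So $X_s$ has degree $\delta$, and its Chow form is $\prod_iR_{\ell_i}+sR'$, where $R'$ is polynomial in $s$. Specialize $s$ to a general element of $K$ of large valuation, and call the resulting irreducible curve $X$. The product $\prod_iR_{\ell_i}$ contains every exponent that equals $\delta$ in $c$ places, and every exponent of $R'$ is a convex combination of these. Hence $sR'$ contributes to no initial form. By the proof of Lemma~\ref{lem:chow},
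$$\varphi_X=\sum_i\varphi_{\ell_i}\qquad\text{and}\qquad\TT(X)=\bigcup_i\TT(\ell_i).$$

\emph{The tropical lines.} We use the coordinates $y_j=w_j-w_{j-1}$. A line of type $(\alpha,\beta)$ tropicalizes to a tree. It consists of the segments
$$E_j=\{(\beta,\ldots,\beta,y_j,\alpha,\ldots,\alpha):\alpha\le y_j\le\beta\},\qquad 1\le j\le n,$$
and of $n+1$ rays. Ray $j$ has direction $\ee_j$ and starts at the point whose first $j$ coordinates are $\beta$ and whose other coordinates are $\alpha$. Along it $y_j$ increases and $y_{j+1}$ decreases. We divide the tree into three parts.
\begin{itemize}
\item The \emph{$\alpha$-end} is $E_1$ with rays $0$ and $1$. There $y_n=\alpha$ and $y_2\le\alpha$.
\item The \emph{$\beta$-end} is $E_n$ with rays $n-1$ and $n$. There $y_1=\beta$ and $y_2,y_{n-1}\ge\beta$.
\item The \emph{middle} is the rest. There $y_1=\beta$, $y_n=\alpha$, $y_2>\alpha$ and $y_{n-1}<\beta$.
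\end{itemize}
These conditions show that two of the trees can meet only if they are consecutive, and then only in the ends labeled by their common $\lambda_i$. A ridge path from the $\lambda_0$-end of $\ell_1$ to the $\lambda_\delta$-end of $\ell_\delta$ must therefore run through $E_2,\ldots,E_{n-1}$ on every line.

\emph{The subdivision.} Fix such a segment $E_j$ on $\ell_i$, and restrict to it the function (\ref{eq:line}) of a line of type $(\alpha',\beta')$. Suppose that $\alpha'>\alpha$ and $\beta'\ge\beta$. The maximum is attained at $a=0$, with $b=j-1$ for $y_j<\alpha'$ and $b=j$ for $y_j>\alpha'$. So the function breaks at $y_j=\alpha'$. Suppose instead that $\alpha'\le\alpha$ and $\beta'<\beta$. The maximum is then attained at $b=n$ and $a\in\{j-1,j\}$, and the function breaks at $y_j=\beta'$.

All summands of $\varphi_X$ are concave, so these breaks cannot cancel. Thus the Chow complex has a vertex on $E_j$ at $y_j=\lambda_m$ for each even $m>i$ and each odd $m<i-1$. These vertices cut $E_j$ into $\lfloor\delta/2\rfloor+1$ pieces if $i$ is odd, and into $\lfloor\delta/2\rfloor$ pieces if $i$ is even. The path therefore has at least
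$$(c-1)\bigl(\delta\lfloor\delta/2\rfloor+\lceil\delta/2\rceil\bigr)\;\ge\;\tfrac12(c-1)\delta^2$$
intermediate facets. \qed
\end{example}

Among hypersurfaces, Example~\ref{ex:ladder} is asymptotically the worst case.

\begin{proposition}\label{prop:hyper}
The Chow complex of an irreducible hypersurface of degree $\delta$ in $(K^*)^n$ has diameter at most $\frac12\delta^2+(n+1)\delta+3$.
\end{proposition}

\begin{proof}
Let $F,F'$ be facets. Choose $m$ so that the exponent of $x_m$ varies along the edge dual to $F$. Then $F$ is $B$-horizontal for $B=\{1,\ldots,n\}\setminus\{m\}$. If $F'$ is not, consider the line in direction $\ee_m$ through a general point of $F'$. The active exponents of $x_m$ at its two ends are different. So it leaves $F'$ through a ridge on whose polygon that exponent varies. Some facet containing this ridge is $B$-horizontal. At the cost of one step, we may thus assume that both facets are $B$-horizontal.

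The proof of Theorem~\ref{thm:general} now connects interior points $p\in F$ and $q\in F'$ inside $\Gamma=\TT(X)\cap\Lambda$, for a single generically translated slice $\Lambda$. By (T4), $\Gamma$ is the tropicalization of a curve of degree at most $\delta$. So it is a balanced graph with at most $(n+1)\delta$ unbounded edges. Its crossings satisfy $\sum\mu_w\le\delta^2$. The valence of a crossing is the number of sides of the dual polygon. It is at least $3$, and if it is at least $4$ then $\mu_w\ge2$.

Regard $p$ and $q$ as vertices, and delete every edge whose removal separates them. Their component falls into a chain of pieces $\Gamma_0\ni p,\ \Gamma_1,\ldots,\ \Gamma_s\ni q$. By Menger's theorem, the entry and exit vertices of $\Gamma_i$ coincide or are joined by two edge-disjoint paths in $\Gamma_i$. Any other vertex on both paths has valence at least $4$. Hence $\Gamma_i$ can be traversed using at most $1+\frac12\sum_{w\in\Gamma_i}\mu_w$ crossings.

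Suppose that $0<i<s$ and that $\Gamma_i$ has no unbounded edge. Summing the balancing conditions over $\Gamma_i$ shows that the two adjacent deleted edges are parallel. A linear function that is constant in their direction is harmonic on $\Gamma_i$, and so is constant on $\Gamma_i$ by the maximum principle. Thus $\Gamma_i$ lies on a line and contains no crossing. It follows that at most $(n+1)\delta+2$ pieces contain crossings. Adding up their contributions and the initial step gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unweighted}]
Replacing a curve $X$ by $X\times(K^*)^{d-1}$ preserves its codimension, its degree and its Chow form. The Chow complex is multiplied by $\rr^{d-1}$. So Example~\ref{ex:zigzag} gives $D(d,c,\delta)>\frac12(c-1)\delta^2$ for $c\ge2$.

For the curve $X$ of Example~\ref{ex:ladder}, consider $X\times(K^*)^{d-1}\times\{1\}^{c-1}$. The vertices of $\TT(X)$ are trivalent. So each facet of any polyhedral structure on the product lies over a single edge of $\TT(X)$, and adjacent facets lie over equal or adjacent edges. Thus $D(d,c,\delta)>\binom{\delta-1}{2}$ for all $c\ge1$. The upper bounds are Theorem~\ref{thm:main} and Proposition~\ref{prop:hyper}.
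\end{proof}

\section{Fans versus Complexes}

We now assume that $X$ has constant coefficients, so that its Chow complex $\Sigma$ is a fan. Theorem~\ref{thm:fans} is trivial for $d=1$, so let $d\ge2$. We put $e=c\delta$. In this section all implied constants depend only on $d$.

Fix a basis $B$. To each ridge $\tau$ of a $B$-horizontal facet we associate the \emph{$B$-wall} $W=\pi_B(\tau)\subset\rr^B$. Different ridges count as different walls. Each wall spans a hyperplane through the origin, with a primitive normal vector $v_W\in\zz^B$. Walls have two properties.
\begin{enumerate}
\item[(W1)] For $i\in B$, the walls met by a general line in direction $\ee_i$ satisfy $\sum|(v_W)_i|\le\delta e$. In particular, all entries of all $v_W$ are at most $\delta e$ in absolute value.
\item[(W2)] A general point of a given hyperplane lies in at most $2\delta$ walls.
\end{enumerate}
For (W1), apply Lemma~\ref{lem:slice}(a) to the preimage of the line. The index $\iota_w$ is that of $\pi_{B\setminus\{i\}}(N_\tau)$ in $\zz^{B\setminus\{i\}}$. It is a multiple of the index of the projection of $v_W^\perp\cap\zz^B$, which is $|(v_W)_i|$. For (W2), note that the walls through the point come from distinct $B$-horizontal facets. Near the point, the image of each such facet covers one side of the hyperplane. By (T4) and B\'ezout's theorem, at most $\delta$ facets lie over a general point of $\rr^B$.

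We count the walls along a random ray, as in the shadow vertex method (see \cite{DH}). Short normals are few and long normals are expensive. This dichotomy goes back to Jarn\'{\i}k's work on convex lattice polygons \cite{Jar}.

\begin{lemma}\label{lem:ray}
Let $a\in\zz^B$ be nonzero with $|a|\le(d\delta e)^d$, and let $u$ be uniformly distributed in $[0,1]^B$. The expected number of $B$-walls met by the ray $u+\rr_{\ge0}\,a$ is $O(\delta\, e^{d/(d+1)})$.
\end{lemma}

\begin{proof}
Let $Q$ be a translate of the unit cube, and let $\vol$ denote $(d-1)$-dimensional volume. Projection along $\ee_i$ multiplies volume on $W$ by $|(v_W)_i|/|v_W|$. We integrate (W1) over the lines meeting $Q$ and sum over $i$. This gives
\begin{equation}\label{eq:mass}
\sum_W|v_W|\,\vol(W\cap Q)\;\le\;d\,\delta e .
\end{equation}

Put $\hat a=a/|a|$. Cut the ray $u+t\hat a$ into pieces, where piece $0$ is $0\le t\le1$ and piece $j\ge1$ is $2^{j-1}\le t\le2^j$. Almost surely $u$ lies in no hyperplane $v_W^\perp$. If the ray meets $W$ at time $t$, then
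$$0<t\,|\langle v_W,\hat a\rangle|=|\langle v_W,u\rangle|\le\sqrt d\,|v_W| .$$
Since $\langle v_W,a\rangle$ is an integer, $t\le\sqrt d\,|v_W||a|$. As $\delta\le e$, only the first $O(\log 2e)$ pieces meet walls. Moreover, a wall met by piece $j$ satisfies
\begin{equation}\label{eq:angle}
|\langle v_W,\hat a\rangle|\le 2^{1-j}\sqrt d\,|v_W| .
\end{equation}

As $u$ varies, piece $j$ stays in a set $C_j$ that is covered by $O(2^j)$ unit cubes. By (\ref{eq:angle}), projection along $\hat a$ multiplies volume on such a wall by $O(2^{-j})$. So piece $j$ meets $W$ with probability $O(2^{-j}\vol(W\cap C_j))$. By (\ref{eq:mass}), the expected sum of $|v_W|$ over the walls met by piece $j$ is $O(\delta e)$. For any $M\ge1$, the expected number of these walls with $|v_W|>M$ is therefore $O(\delta e/M)$.

There are $O(2^{-j}M^d+M^{d-1})$ integer vectors of length at most $M$ that satisfy (\ref{eq:angle}). Almost surely the ray meets each corresponding hyperplane at most once, and at a general point. By (W2), the expected number of all walls met by piece $j$ is
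$$O\bigl(\delta\,(e/M+2^{-j}M^d+M^{d-1})\bigr).$$
For $M=\min\{(2^je)^{1/(d+1)},\,e^{1/d}\}$ this is
$$O\bigl(\delta\,(2^{-j/(d+1)}e^{d/(d+1)}+e^{(d-1)/d})\bigr).$$
We sum over $j$ and use $e^{(d-1)/d}\log2e=O(e^{d/(d+1)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fans}]
Let $F\ne F'$ be facets, horizontal for $B$ and $B'$ respectively. The cone $\pi_B(F)$ is defined by a nonempty set of inequalities $\langle v,y\rangle\ge0$, where each $v$ is the normal of a wall. Apply Cramer's rule to a basic solution of the system $\langle v,y\rangle\ge1$. By (W1), this gives an integer vector $a$ in the interior of $\pi_B(F)$ with $|a|\le(d\delta e)^d$.

Choose $u\in[0,1]^B$ uniformly. For large $t$ the point $u+ta$ lies in the interior of $\pi_B(F)$. We let $t$ decrease to $0$ and lift this motion to $B$-horizontal facets. Almost surely, whenever the point leaves the image of the current facet, it passes transversally through the relative interior of a wall $\pi_B(\tau)$. By balancing at $\tau$, some facet containing $\tau$ maps to the other side of this wall. That facet is $B$-horizontal, and we continue in it. We arrive at an interior point $p$ of a facet with $p_B=u$. By Lemma~\ref{lem:ray}, the expected number of steps is $O(\delta e^{d/(d+1)})$. In the same way, with an independent $u'\in[0,1]^{B'}$, we pass from $F'$ to a point $q$ with $q_{B'}=u'$.

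Corollary~\ref{cor:chain} connects $p$ to $q$ through the $d$ slices (\ref{eq:slices}). Each of them fixes a set $A$ of $d-1$ coordinates at a uniformly distributed point of $[0,1]^A$, so it is almost surely transverse. Let $\tau$ be a ridge met by this slice. Then $\pi_A$ is injective on $\tau$. Hence a facet containing $\tau$ is horizontal for $B''=A\cup\{j\}$, where $j$ is one of the $c+1$ indices outside $A$. The wall $\pi_{B''}(\tau)$ meets the image of the slice in $\rr^{B''}$. This image is the union of the two rays in directions $\pm\ee_j$ from a uniformly distributed point of $[0,1]^{B''}$.

By Lemma~\ref{lem:ray}, the slices meet $O(c\,\delta e^{d/(d+1)})$ ridges in expectation. By Lemma~\ref{lem:slice}(b), some choice of $u$ and $u'$ gives a ridge path from $F$ to $F'$ of length $O(c\,\delta\,(c\delta)^{d/(d+1)})$.
\end{proof}

The weighted bound of Theorem~\ref{thm:main} is exact, but two questions about unweighted length remain open. The bounds in Theorem~\ref{thm:unweighted} differ by a factor of order $\min(d,c+1)$, and we do not claim that the exponent in Theorem~\ref{thm:fans} is optimal.

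\begin{problem}
Is $D(d,c,\delta)=O(c\,\delta^2)$ with an absolute constant? For $\delta=1$ this asks for a linear Hirsch bound for tropicalized linear spaces.
\end{problem}

\begin{problem}
For constant coefficients and fixed $n$, what is the order of growth in $\delta$ of the largest diameter?
\end{problem}

\end{document}
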